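\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Wr}{Wr}\DeclareMathOperator{\Disc}{Disc}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf The number of moments that determine a polynomial\\[2pt]
image of a Gibbs measure}
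\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} Consider the law of a polynomial map of degree $d$ in $n$
variables under a Gaussian measure, or under a Gibbs measure with a
confining polynomial potential of degree $d$. We prove that any $d^{O(n)}$
consecutive moments determine this law among all laws of the same kind.
For $d\ge3$ the bound is optimal up to the constant in the exponent. It
follows from a two-sided estimate for exponential periods at irregular
singular points, with exponents independent of all coefficients.
\end{quote}

\section{Introduction}

Let $X$ be a standard Gaussian vector in $\R^n$ and let $P:\R^n\to\R^k$ be a
polynomial map of degree at most $d$. If $d\le2$, the characteristic
function of $P(X)$ is analytic at the origin, so the moments determine the
law. From degree three on this is no longer true: the cube of a normal
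variable shares its moments with other distributions \cite{berg}. For the
method of moments, however, the competing law is known to be of the same
kind. One then has to ask whether the moments separate such laws from each
other, and how many of them are needed.

For a family of laws whose moments are polynomials in finitely many
parameters, M.~Belkin and K.~Sinha \cite{bs} show that finitely many moments
suffice, provided that the full sequence does. Their proof uses Hilbert's
basis theorem and gives no bound. Identifiability from few moments is known
for special or randomly perturbed polynomials \cite{ld,cllz}.
O.~J.~Assaad \cite{assaad} recovers a polynomial, up to an orthogonal change
of variables, from finitely many joint moments of its values at several
correlated Gaussian vectors. These carry more information than the law of
$P(X)$. For general polynomials of degree $d\ge3$ we know of no published
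bound on the number of moments that determine the law.

We determine the order of growth of this number. The upper bound holds in a
larger class, whose moments are in general transcendental functions of the
parameters.

\begin{definition}
A signed measure on $\R^k$ is {\bf of type $(n,d)$} if it is the image of
$g\,e^{-V}dx$ under $P:\R^n\to\R^k$, where $g$, $V$ and the components of
$P$ are real polynomials of degree at most $d$, and $V(x)\to+\infty$ as
$|x|\to\infty$.
\end{definition}

By the \L ojasiewicz inequality $V$ grows at least like a positive power of
$|x|$, so all moments exist.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let
$n,k,\ell\ge1$ and $d\ge2$, and let $\mu$ be a sum of $\ell$ signed measures
of type $(n,d)$ on $\R^k$. Suppose that for some integer $m\ge0$
$$
\int u^\alpha\,d\mu(u)=0\qquad\text{whenever}\qquad
m\le|\alpha|\le m+(\ell d^n)^c .
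$$
Then $\mu$ is a multiple of the Dirac mass at the origin.
\end{theorem}

Hence two probability measures of type $(n,d)$ are equal as soon as their
moments agree in $d^{O(n)}$ consecutive orders, wherever these orders begin.
The two potentials may differ, and finite mixtures are covered as well. The
bound depends neither on the coefficients nor on $k$ and $m$.

Let $N(n,d)$ be the least $N$ such that the moments of order at most $N$
separate the laws $P(X)$ with $\deg P\le d$. The theorem and the example
below give
\begin{equation}\label{eq:sharp}
(d-1)^{\lfloor n/2\rfloor}<N(n,d)\le d^{2cn}\qquad(n\ge2,\ d\ge3).
\end{equation}
Thus $\log N(n,d)$ has the exact order $n\log d$. As a consequence, equality
in law and independence of Gaussian polynomials can be decided in polynomial
space (Corollary \ref{cor:pspace}). The constant $c$ is effective; we make no
attempt to find its best value.

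The Stieltjes transform of $\mu$ is an exponential period, and vanishing
moments make it small at a singular point, in general irregular, of its
differential equation. Bounding an order of vanishing through a Wronskian
and the Fuchs relation is a classical method. It was used by
P.~Marde\v si\'c \cite{mard} for generic Abelian integrals and by D.~Bertrand
and F.~Beukers \cite{bebe} for general linear equations. D.~Batenkov and
G.~Binyamini \cite{babi} use differential equations to bound the number of
vanishing moments of compactly supported functions. For a general equation
such bounds involve its local exponents, which are not controlled by its
order and degree.

Two things therefore have to be done. First, we bound the exponents. Here the
duality between rapid decay cycles and de Rham classes, due to S.~Bloch and
H.~Esnault on curves \cite{be}, turns upper bounds for periods into lower
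bounds. Second, we exclude that the Stieltjes transform is exponentially
small. The argument for this is modelled on the relative Watson lemma of
B.~Malgrange and J.-P.~Ramis \cite{mr}. We prove the forms of both statements
that we need.

\subsection{An example: exponentially many equal moments}

Let $d\ge3$, $a=d-1$ and $r=\lfloor n/2\rfloor$. Combine $2r$ coordinates of
$X$ into independent complex Gaussian variables $Z_1,\dots,Z_r$, and put
$Z_0=Z_{r+1}=1$. Consider
$$
Y_j=\overline Z_j^{\,a}Z_{j+1}\quad(0\le j\le r),\qquad
P_\pm=2\Re\,(Y_0+\dots+Y_{r-1}\pm Y_r).
$$
These polynomials have degree at most $d$. By rotation invariance, the
expectation of $\prod Y_j^{p_j}\overline Y_j^{\,q_j}$ vanishes unless the
integers $\nu_j=p_j-q_j$ satisfy $\nu_{j-1}=a\nu_j$ for $1\le j\le r$. When
they do, it is positive. So $\E P_+^m-\E P_-^m$ is a sum of positive terms,
indexed by the products of total degree $m$ with $\nu_j=a^{r-j}\nu_r$ and
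$\nu_r$ odd. The first such product occurs for
$$
m=1+a+\dots+a^r .
$$
The laws of $P_+$ and $P_-$ thus differ, although all moments of lower order
agree. This proves the lower bound in \eqref{eq:sharp}. For instance, two
cubic polynomials in $20$ variables can have different laws and the same
first $2046$ moments.

\medskip
Section 2 introduces the integrals we work with and states the estimate for
their order. This estimate is proved in Section 3. In Section 4 we apply it to
the Stieltjes transform and deduce Theorem \ref{thm:main}.

Throughout, the constants implied in $K^{O(1)}$, $d^{O(n)}$ and similar
exponents are absolute. Constants denoted by $C$ may depend on all the data.
They never enter the final bound.

\section{Rapid decay integrals and their order}

\subsection{Systems of bounded complexity}

We use a quantitative version of the functions studied by N.~Nilsson
\cite{nilsson}. For a non-zero polynomial $\Delta\in\C[z,w]$ put
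$$
U=\{\Delta\ne0\}\subset\C^2,\qquad H=1+|z|+|w|+1/|\Delta| .
$$

\begin{definition}\label{def:system}
Let $K\ge2$. A {\bf system of complexity at most $K$} is a local system
$\cL$ of holomorphic functions on such a set $U$ with the following
properties.
\begin{enumerate}
\item[i)] The degree of $\Delta$ and the rank of $\cL$ are at most $K$.
\item[ii)] For every continuous semialgebraic map $\varphi$ from a
semialgebraic set to $U$, every section $W$ of $\varphi^{-1}\cL$ satisfies
$|W|\le C\,(H\circ\varphi)^K$.
\end{enumerate}
\end{definition}

It suffices to check ii) on the cells of one finite partition of $U$ into
contractible semialgebraic sets, because their preimages have finitely many
connected components. Multiplying the polynomials $\Delta$ shows that a sum
of $\ell$ systems of complexity at most $K$ has complexity $(\ell K)^{O(1)}$.
Likewise $\cL+\cL\log(w-R)$ has complexity $K^{O(1)}$ for every constant $R$.

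\subsection{Periods of rational forms}

\begin{proposition}\label{prop:periods}
Let $G_0,G\in\C[z,w,x_1,\dots,x_n]$ have degree at most $d$, where $d\ge2$
and $G\ne0$. There is a system of complexity $d^{O(n)}$ which contains, at
every point $b=(z,w)$ of its domain, the germs of all functions
$\int_\gamma G_0\,dx/G$, where $\gamma$ is a compact $n$-cycle in
$\{x\in\C^n\mid G(b,x)\ne0\}$.
\end{proposition}

\pf We deform the polar divisor to a smooth one, as is done in \cite{bls} for
Picard--Fuchs equations. Put $e=d+1$ and $\xi=(x_0,\dots,x_n)$, and let
$$
\Psi_{b,\eta}(\xi)=x_0^e\,G(b,x/x_0)+\eta\sum_{i=0}^nx_i^e,\qquad
M_{b,\eta}=\{\Psi_{b,\eta}=1\}\subset\C^{n+1}.
$$
All $M_{b,\eta}$ are smooth, by Euler's identity. The map $\xi\mapsto x/x_0$
is an $e$-fold covering of $\{G\ne0\}$ by $M_{b,0}$. On $M_{b,0}$ the function
$1/x_0=\Psi_{b,0}/x_0$ is a polynomial. Hence $G_0\,dx/G$ pulls back to an
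$n$-form $\omega$ whose coefficients are polynomials in $(b,\xi)$ of degree
$(n+d)^{O(1)}$. Radial rescaling carries a compact cycle of $M_{b,0}$ to the
nearby fibres. So our integral is the restriction to $\eta=0$ of a period of
$\omega$ that is holomorphic near $(b,0)$.

\smallskip\noindent{\em Step 1: growth of the deformed periods.}
Let $\Disc\Psi$ be the resultant of the partial derivatives of $\Psi$. It has
degree $D=(n+1)d^n$ in the coefficients. Over the set
$U'=\{\Disc\Psi_{b,\eta}\ne0\}$ the projective closures of the $M_{b,\eta}$
are smooth and transversal to the hyperplane at infinity. The family is
therefore a locally trivial fibration, and $H_n(M_{b,\eta})$ has rank
$d^{n+1}$. The periods of $\omega$ form a local system on $U'$.

If $|\xi|=1$, the forms
$\partial_i\Psi-\partial_i\Psi(\xi)\langle\,\cdot\,,\xi\rangle^{e-1}$ have the
common zero $\xi$, so their resultant vanishes. This gives
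$$
|\Disc\Psi|\le C(1+\|\Psi\|)^D\,|\nabla\Psi(\xi)|\qquad(|\xi|=1).
$$
At a critical point of $|\xi|^2$ on $\{\Psi=1\}$ the vector $\nabla\Psi$ is
proportional to $\bar\xi$, and Euler's identity reads
$|\xi|\,|\nabla\Psi(\xi)|=e$. All critical points thus lie in the open ball of
radius
$$
\rho=1+C(1+\|\Psi\|)^D/|\Disc\Psi| ,
$$
and $M_{b,\eta}$ retracts by deformation onto its intersection with the closed
ball.

By Hardt's theorem \cite[Theorem 9.3.2]{bcr}, these intersections form a
semialgebraically trivial family over each cell of a finite partition of $U'$
into contractible sets. Over a cell, a flat homology class is then
represented by a semialgebraic family of $n$-cycles in the balls. Their
volumes are at most $C\rho^n$ by the Cauchy--Crofton formula
\cite[Chapter 5]{yc}. Consequently every period satisfies
\begin{equation}\label{eq:growth}
|W|\le C\big(1+|b|+|\eta|+1/|\Disc\Psi_{b,\eta}|\big)^{d^{O(n)}}
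\end{equation}
on each cell, and hence along every continuous semialgebraic map to $U'$.

\smallskip\noindent{\em Step 2: restriction to $\eta=0$.}
Since the Fermat form is non-singular, we can write
$$
\Disc\Psi_{b,\eta}=\eta^\nu\sum_{i\ge0}\Delta_i(b)\eta^i
\qquad\text{with }\Delta_0\ne0 .
$$
Take $\Delta=\Delta_0$ and
$\varepsilon(b)=|\Delta_0(b)|/(2+2\sum_i|\Delta_i(b)|)$. For $b\in U$ and
$0<|\eta|\le\varepsilon(b)$ we have
$|\Disc\Psi_{b,\eta}|\ge|\eta|^\nu|\Delta(b)|/2$. The periods that are
single-valued on these punctured discs form a local system on $U$. Let $\cL$
consist of their mean values over the circles $|\eta|=\varepsilon(b)$. These
are holomorphic in $b$, being Laurent coefficients, and they include the germs
in the statement. The rank of $\cL$ is at most $d^{n+1}$, the degree of
$\Delta$ is at most $dD$, and \eqref{eq:growth} on the circles gives
condition ii). \qed

\subsection{The pairing and the order estimate}

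Fix a system $\cL$ of complexity at most $K$, and factor
$$
\Delta=\Delta_*(z)\prod_j(w-w_j(z))^{m_j}
$$
with distinct algebraic functions $w_j$, which we call the {\bf roots}. Let
$\Sigma\subset\C$ consist of the zeros of $\Delta_*$ and the points where two
roots meet. It has at most $K^{O(1)}$ elements.

\begin{definition}
A {\bf rapid decay cycle} over $z\notin\Sigma$ is a finite sum of pairs
$(\Gamma,W)$. Here $\Gamma$ is a path that avoids the roots and whose two ends
are half-lines with directions in $(-\pi/4,\pi/4)$, and $W$ is a section of
$\cL$ along $\Gamma$. Its {\bf integral} is
$$
\Phi(z,\lambda)=\sum\int_\Gamma e^{-\lambda w}\,W(z,w)\,dw .
$$
\end{definition}

The integral is holomorphic for nearby $z$ and $|\arg\lambda|<\pi/4$. Since
the paths can be moved along with the roots, these functions form a local
system $\cR$ on $\C\smallsetminus\Sigma$. We denote by $\cF$ the local system
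of the functions $\Phi(z,1)$.

Choose $\vartheta\in(-\pi/4,\pi/4)$ such that the rays
$w_j+\R_{\ge0}e^{i\vartheta}$ are disjoint. Let $\Gamma_j$ be a Hankel contour
around the $j$-th ray, and let $\cR_j\subset\cR_z$ be the space of integrals
over $\Gamma_j$. The following lemma is the form of the duality of \cite{be}
that we need. Derivatives in $\lambda$ play the role of de Rham classes.

\begin{lemma}\label{lem:dual}
We have $\cR_z=\bigoplus_j\cR_j$. The dimension $n_j\le K$ of $\cR_j$ does not
depend on $\vartheta$ and is invariant under analytic continuation of $w_j$.
In particular $\Theta=\sum_jn_jw_j$ is a rational function of $z$.
\end{lemma}

\pf The loops $\Gamma_j$ generate the fundamental group of the complement of
the roots, with base point far to the right. Hence the $\cR_j$ span $\cR_z$.

Suppose that $\Phi=\sum_j\int_{\Gamma_j}e^{-\lambda w}W_j\,dw$ vanishes
identically, and fix $z$. The function
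$$
C_j(\zeta)=\int_{\Gamma_j}\frac{e^{-w}W_j}{w-\zeta}\,dw
\qquad(\zeta\text{ outside }\Gamma_j)
$$
is holomorphic off the $j$-th ray, as one sees by shrinking the contour. For
$\Re\zeta\ll0$ we have
$\sum_jC_j(\zeta)=\int_0^\infty e^{t\zeta}\Phi(z,1+t)\,dt=0$. The complement of
the rays is connected, so $C_j=-\sum_{i\ne j}C_i$ extends holomorphically
across the $j$-th ray. Near this ray, Cauchy's formula shows that $C_j$
differs from $\pm2\pi i\,e^{-\zeta}W_j$ by a holomorphic function. Thus $W_j$
extends holomorphically across $w_j$. Conversely, a section with this property
has integral zero over $\Gamma_j$.

The sum is therefore direct, and $n_j$ is the codimension of the space of
sections that extend across $w_j(z')$ for all $z'$ near $z$. Such sections are
characterized by trivial local monodromy and the vanishing of all negative
Laurent coefficients. Both conditions persist under continuation along the
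curve $w=w_j(z)$. \qed

At $s\in\Sigma\cup\{\infty\}$ we use the coordinate $\tau=z-s$, or $\tau=1/z$
if $s=\infty$. A sector at $s$ is a set
$\{0<|\tau|<\varepsilon,\ |\arg\tau-\theta|<\varepsilon'\}$.

\begin{theorem}\label{thm:order}
Suppose that $\cF$ has rank $p\ge1$. There is an integer $M=K^{O(1)}$ such
that the following holds.
\begin{enumerate}
\item[i)] $\cF$ is the sheaf of holomorphic solutions of a differential
operator of order $p\le M$ with polynomial coefficients of degree at most $M$.
\item[ii)] Every direction at $s\in\Sigma\cup\{\infty\}$ lies in a sector on
which each non-zero section $F$ of $\cF$ satisfies
\begin{equation}\label{eq:twosided}
C^{-1}|\tau|^{M}E\ \le\ \max_{0\le b<p}|F^{(b)}|\ \le\ C|\tau|^{-M}E,
\qquad E=\max_{j\in J}|e^{-w_j}| ,
\end{equation}
for a non-empty set $J$ of roots depending on $F$.
\end{enumerate}
\end{theorem}

\section{Proof of the order estimate}

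In this section $K_1,K_2,K_3$ denote positive integers of size $K^{O(1)}$.

\subsection{Upper bounds on sectors}

Fix $s\in\Sigma\cup\{\infty\}$. The roots have Puiseux expansions in $\tau$.
The coefficients of $\Delta$ and the discriminant of its reduced part have
degree $K^{O(1)}$. So for small $\tau$
$$
|w_j|,\ |dw_j/d\tau|\le|\tau|^{-K_1},\qquad
|\Delta_*|,\ |w_i-w_j|\ge|\tau|^{K_1}\quad(i\ne j).
$$
Given a direction at $s$, we can choose a narrow sector around it and an angle
$\vartheta$ such that the arguments of all $w_i-w_j$ stay away from $\vartheta$
modulo $\pi$. The decomposition of Lemma \ref{lem:dual} is then constant on the
sector. Let $\Phi_1,\dots,\Phi_q$ be a basis of $\cR$ adapted to it, so that
$q\le K^2$, and let $v_i$ be the root belonging to $\Phi_i$. Then
$\sum_iv_i=\Theta$.

\begin{lemma}\label{lem:upper}
On a slightly smaller sector, for all $a,b\ge0$,
$$
|\partial_\lambda^a\partial_z^b\Phi_i(z,1)|\le
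C_{a,b}\,|e^{-v_i}|\,|\tau|^{-(1+a+b)K_2}.
$$
\end{lemma}

\pf Let the Hankel contour consist of the circle of radius $|\tau|^{K_1+1}$
around $v_i$ and of the rest of the ray, traversed twice. These contours form a
semialgebraic family. Their distance to every root is at least
$C^{-1}|\tau|^{K_1+1}$, so that $H\le C|\tau|^{-K^{O(1)}}(1+|w-v_i|)$ on them.
Condition ii) of Definition \ref{def:system} now gives the case $b=0$. For
$b>0$ apply Cauchy's inequality on discs of radius $|\tau|^{K_1+1}$ in the
$\tau$-plane. On these discs $v_i$ varies by a bounded amount. \qed

We call the sectors obtained in this way {\bf adapted}. Finitely many of them
cover a punctured neighbourhood of $s$.

\subsection{The Wronskian}

Let $\cW$ be the Wronskian, with respect to $z$, of a basis of $\cF$. It is a
non-zero multivalued holomorphic function on $\C\smallsetminus\Sigma$ with
scalar monodromy. On an adapted sector put $f_i=\Phi_i(\cdot,1)$. For
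$I\subset\{1,\dots,q\}$ with $p$ elements, write $v_I=\sum_{i\in I}v_i$ and
$\cW_I=\Wr(f_i,\,i\in I)$. Each $\cW_I$ is a constant multiple of $\cW$,
possibly zero.

\begin{lemma}\label{lem:wronsk}
Near $s$ we have $\cW=\tau^{e_s}\exp g_s$, with $e_s\in\C$ and $g_s$
meromorphic at $s$. On every adapted sector there is a set $I$ with
\begin{equation}\label{eq:exact}
C^{-1}|\tau|^{\Re e_s}\le|\cW_I\,e^{v_I}|\le C|\tau|^{\Re e_s}.
\end{equation}
\end{lemma}

\pf The kernel of $\cR\to\cF$ is a local system of rank $q-p$. A basis of it
consists of linearly independent holomorphic functions of $(z,\lambda)$. We can
therefore choose $q-p$ operators $\partial_\lambda^a\partial_z^b|_{\lambda=1}$
whose determinant $\cW'$ on this basis is not identically zero. Together with
$\partial_z^b|_{\lambda=1}$, $0\le b<p$, they give a $q\times q$ period matrix
for any basis of $\cR$. For a basis extending that of the kernel the matrix is
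block triangular. Its determinant is therefore, for every basis, a non-zero
constant multiple of $\cW\cW'$.

By Lemma \ref{lem:upper}, $\cW\cW'e^\Theta$ is bounded by a power of $1/|\tau|$
on every adapted sector. It has scalar monodromy, so it is a complex power of
$\tau$ times a non-zero meromorphic function. Hence, for small $\tau$ in any
adapted sector,
\begin{equation}\label{eq:lower}
|\cW\cW'e^\Theta|\ge C^{-1}|\tau|^{C}.
\end{equation}
In particular $\cW$ has no zeros near $s$. Thus $\cW=\tau^{e_s}\exp g_s$ with
$g_s$ holomorphic on a punctured disc. Lemma \ref{lem:upper} gives
$\Re g_s\le C|\tau|^{-K_1}$, so $g_s$ has at most a pole by the
Borel--Carath\'eodory inequality.

For $\cW_I\ne0$ let $\pi_I$ be the polar part of the Puiseux series $g_s+v_I$.
Then
$$
\log|\cW_Ie^{v_I}|=\Re\pi_I+\Re e_s\,\log|\tau|+O(1).
$$
We have to show that some $\pi_I$ vanishes. Suppose not. Choose a ray in the
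sector on which the leading terms of all $\pi_I$ have non-zero real part. By
Lemma \ref{lem:upper} these real parts are negative. So all $\cW_Ie^{v_I}$
decay faster than any power of $\tau$ on the ray.

Now expand the determinant of the period matrix of $\Phi_1,\dots,\Phi_q$ along
the $p$ rows $\partial_z^b|_{\lambda=1}$. The minor complementary to $\cW_I$
is at most $C|e^{v_I-\Theta}|\,|\tau|^{-C}$. Therefore
$$
|\cW\cW'e^\Theta|\le C|\tau|^{-C}\max_I|\cW_Ie^{v_I}| ,
$$
which contradicts \eqref{eq:lower}. \qed

\subsection{The Fuchs relation}

Put $K_3=p(p+1)K_2$. Comparing \eqref{eq:exact} with Lemma \ref{lem:upper}
gives $\Re e_s\ge-K_3$ for every $s\in\Sigma\cup\{\infty\}$. By Lemma
\ref{lem:wronsk}, $d\log\cW$ is a rational differential. If $Z$ is the number
of zeros of $\cW$ in $\C\smallsetminus\Sigma$, with multiplicities, the residue
theorem reads $Z+\sum_se_s=0$. Hence
\begin{equation}\label{eq:fuchs}
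Z\le(|\Sigma|+1)K_3,\qquad \Re e_s\le|\Sigma|\,K_3 .
\end{equation}

The sections of $\cF$ are the solutions of the monic equation
$\Wr(f_i,\,i\in I;\ y)/\cW_I=0$. Its coefficients are single-valued and do not
depend on the basis. At a zero of $\cW$ their pole order is at most the
multiplicity of that zero. On an adapted sector take $I$ as in
\eqref{eq:exact}. Each coefficient is a $p\times p$ minor divided by $\cW_I$,
and so it is $O(|\tau|^{-K_3-\Re e_s})$. By \eqref{eq:fuchs} the coefficients
are rational, and clearing their denominators gives polynomials of degree
$K^{O(1)}$. This proves part i) of Theorem \ref{thm:order}.

For part ii) keep this $I$ and write $F=\sum_{i\in I}c_if_i$. Let $J$ be the
set of roots $v_i$ with $c_i\ne0$. The upper bound in \eqref{eq:twosided} is
Lemma \ref{lem:upper}. If $c_i\ne0$, replacing $f_i$ by $F$ in the determinant
$\cW_I$ multiplies it by $c_i$. Expansion along the column of $F$ gives
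$$
|\tau|^{\Re e_s}\le C\,|\cW_Ie^{v_I}|\le
C\,|e^{v_i}|\,|\tau|^{-K_3}\max_{b<p}|F^{(b)}| .
$$
With \eqref{eq:fuchs} this is the lower bound, and Theorem \ref{thm:order} is
proved. \qed

\section{The Stieltjes transform}

We first take $k=1$. Let $\mu=\sum_{i=1}^\ell(P_i)_*(g_ie^{-V_i}dx)$ and
$$
S(z)=\int\frac{d\mu(u)}{z-u}=\sum_i\int_{\R^n}\frac{g_i\,e^{-V_i}}{z-P_i}\,dx
\qquad(\Im z>0).
$$

\subsection{Representation as a rapid decay integral}

If $w$ exceeds all real critical values of the $V_i$, the level sets
$\{V_i=w\}$ are smooth and compact, and we put
$$
A(z,w)=\sum_i\int_{V_i=w}\frac{g_i}{z-P_i}\,\frac{dx}{dV_i}.
$$
By Leray's residue formula, the $i$-th term is a constant times the integral of
$g_i\,dx/((z-P_i)(V_i-w))$ over a tube around the level set. So $A$ is
holomorphic near such points $(z,w)$. By Proposition \ref{prop:periods} its
germs belong to a system $\cL_1$ of complexity $(\ell d^n)^{O(1)}$.

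Fix $R>0$ larger than all real critical values of the $V_i$, and larger than
$2+\lim|w_j(z)|$ for every root of $\cL_1$ that stays bounded as $z\to\infty$.
Then
\begin{equation}\label{eq:split}
S(z)=S_0(z)+\int_R^\infty e^{-w}A(z,w)\,dw,\qquad
S_0(z)=\sum_i\int_{V_i\le R}\frac{g_i\,e^{-V_i}}{z-P_i}\,dx ,
\end{equation}
and $S_0$ is holomorphic at $z=\infty$.

\begin{lemma}\label{lem:section}
There is a system $\cL$ of complexity $(\ell d^n)^{O(1)}$ such that $S$ is a
section of the associated local system $\cF$ on
$\{\Im z>0\}\smallsetminus\Sigma$.
\end{lemma}

\pf The second term in \eqref{eq:split} is the integral of
$e^{-w}A\log(w-R)/2\pi i$ over a Hankel contour around $[R,\infty)$. We indent
the contour where it meets a root. For the first term, a large circle gives
$$
S_0(z)=\frac1{2\pi i}\oint e^{-w}B(z,w)\,dw,\qquad
B(z,w)=\sum_i\int_{V_i\le R}\frac{g_i\,dx}{(z-P_i)(w-V_i)} .
$$
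The circle becomes a rapid decay cycle when we attach a half-line traversed in
both directions.

To remove the boundary in $B$, let $\widetilde V_i=V_i(x)+y_1^2+y_2^2$. For
every continuous function $\phi$ of $x$ we have
$$
\int_{V_i\le R}\phi\,dx=\frac1\pi\int_{\widetilde V_i=R}\phi\,
\frac{dx\,dy}{d\widetilde V_i},
$$
and $\{\widetilde V_i=R\}$ is smooth and compact. By the residue formula each
term of $B$ is a period of a rational form in $n+2$ variables with denominator
$(z-P_i)(w-V_i)(\widetilde V_i-R)$. Proposition \ref{prop:periods} provides a
system $\cL_0$ containing $B$, with a bound for the complexity that does not
depend on $R$. Take $\cL=\cL_0+\cL_1+\cL_1\log(w-R)$. \qed

\subsection{Exponential decay}

We recall the Phragm\'en--Lindel\"of theory of the indicator
\cite[Chapter I]{levin}. Let $f$ be holomorphic and $O(e^{C|z|^\sigma})$ on a
sector at infinity, and put
$h(t)=\limsup_{r\to\infty}r^{-\sigma}\log|f(re^{it})|$. There are two
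possibilities on the open sector. Either $h$ is finite and continuous, and
$h''+\sigma^2h\ge0$ as a distribution. Or $h\equiv-\infty$, and then
$f=O(e^{-\alpha|z|^\sigma})$ on closed subsectors for every $\alpha$.

\begin{lemma}\label{lem:watson}
All but finitely many $\theta\in(0,\pi)$ have the following property. Let
$F=S-T$ with $T\in\C[1/z]$, and suppose that
$F(re^{i\theta})=O(e^{-\alpha r^\sigma})$ for some $\alpha,\sigma>0$. Then
$F=O(e^{-\alpha'|z|^\sigma})$ for every $\alpha'$, on a sector around this ray.
\end{lemma}

\pf In this proof the roots are those of $\cL_1$. Write $z=re^{i(\theta+t)}$ on
the Riemann surface of the logarithm. An unbounded root satisfies
$w_j\sim c_jz^{s_j}$ with rational $s_j>0$, so its argument is
$\theta_j+s_jt+o(1)$, where $\theta_j=\arg c_j+s_j\theta$. We exclude the
finitely many $\theta$ for which some $\theta_j$ lies in $2\pi\Z$. Choose
$\delta>0$ such that all $\theta_j$ are at distance more than $3\delta$ from
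$2\pi\Z$.

\smallskip\noindent{\em Step 1: a path that turns with the roots.}
Let $\sigma_1<\dots<\sigma_l$ be the values of the $s_j$ in $(0,\sigma]$, where
$l=0$ is allowed. Choose rational numbers
$$
0<\kappa_0<\sigma_1<\kappa_1<\dots<\sigma_l<\kappa_l=\kappa
$$
such that $\kappa>\sigma$ and no $s_j$ lies in $(\sigma,\kappa]$. Choose a
rational $\beta\in(0,1)$ with $(1-\beta)\pi/(2\beta)\le\delta$, and put
$t_0=\pi/(2\beta\sigma)$.

For $|t|\le t_0$ and large $r$ we define a path $\gamma_z$ from $R$ to
$r^\kappa$. It follows the real axis up to $r^{\kappa_0}$. In the annulus
$r^{\kappa_{i-1}}\le|w|\le r^{\kappa_i}$ it runs radially with argument
$\beta\sigma_it$. Consecutive pieces are joined by circular arcs in the closed
right half-plane, and a last such arc of radius $r^\kappa$ returns to the real
axis.

Since $|\beta\sigma_it|\le\pi/2$, we have $|e^{-w}|\le1$ on $\gamma_z$. The
only roots near the $i$-th annulus are those with $s_j=\sigma_i$. Their
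arguments differ from $\beta\sigma_it$ by at least $\delta$ modulo $2\pi$,
because $(1-\beta)\sigma_i|t|\le\delta$. So $\gamma_z$ stays at distance at
least $1$ from all roots. For $t=0$ it is a real segment. Continue $A$ from
this segment along the family of paths, and put
$$
F^*(z)=S_0(z)-T(z)+\int_{\gamma_z}e^{-w}A(z,w)\,dw .
$$
The paths form a semialgebraic family over every subsector of opening less than
$\pi$. Condition ii) of Definition \ref{def:system} therefore gives
$|F^*|\le Cr^C$ for $|t|\le t_0$.

For small $|t|$ we can straighten $\gamma_z$ without meeting a root. Then
$F-F^*$ is the contribution to $S$ of the sets $\{V_i>r^\kappa\}$, and so
\begin{equation}\label{eq:close}
F-F^*=O(e^{-r^\kappa/2}).
\end{equation}

\smallskip\noindent{\em Step 2: the indicator.}
Let $h(t)=\limsup r^{-\sigma}\log|F^*|$, so that $h\le0$. The function $F^*$
fails to be holomorphic only because of its end point. Near any $t_1$ we may
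prolong $\gamma_z$ by an arc to the point $r^\kappa e^{i\kappa(t-t_1)}$, which
depends holomorphically on $z$. For $\kappa|t-t_1|<\pi/3$ this produces a
holomorphic function that differs from $F^*$ by $O(r^Ce^{-r^\kappa/2})$. As
$\kappa>\sigma$, the function $h$ is locally the indicator of a holomorphic
function. By connectedness, either $h\equiv-\infty$ on $(-t_0,t_0)$, or $h$ is
finite and $h''+\sigma^2h\ge0$ there.

Suppose that $h$ is finite. Take $\beta<\beta'<1$ and
$t'=\pi/(2\beta'\sigma)$. Integration against $\cos(\beta'\sigma t)$ over
$[-t',t']$ gives
$$
0\le\sigma^2(1-\beta'^2)\int_{-t'}^{t'}h(t)\cos(\beta'\sigma t)\,dt
+\beta'\sigma\big(h(t')+h(-t')\big).
$$
Since $h\le0$, this forces $h(0)=0$. But $h(0)\le-\alpha$ by the hypothesis and
\eqref{eq:close}. Hence $h\equiv-\infty$. By \eqref{eq:close}, $h$ is the
indicator of $F$ near $t=0$, and the lemma follows. \qed

\subsection{Proof of Theorem \ref{thm:main}}

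Still let $k=1$. If $S=0$, then $\mu=0$ by Stieltjes inversion. Otherwise apply
Theorem \ref{thm:order} to the system of Lemma \ref{lem:section}. It provides an
integer $M=(\ell d^n)^{O(1)}$ and an operator $L$ with $LS=0$. Suppose that the
moments $\mu_j=\int u^j\,d\mu$ vanish for $m\le j\le m+2M$.

On closed subsectors of the upper half-plane, $S$ has the asymptotic expansion
$\widehat S=\sum_j\mu_jz^{-j-1}$, which may be differentiated term by term.
Thus $L\widehat S=0$. Put $T=\sum_{j<m}\mu_jz^{-j-1}$. The operator $L$ changes
exponents by at most $M$. So the exponents in $LT$ are at least $-m-M$, while
those in $L(\widehat S-T)$ are at most $-m-M-2$. It follows that $LT=0$. Hence
$F=S-T$ is a section of $\cF$, and on closed subsectors
\begin{equation}\label{eq:small}
F^{(b)}=O(|z|^{-2M-2})\qquad\text{for all }b\ge0 .
\end{equation}

Assume that $F\ne0$. Take a sector at infinity in the upper half-plane on which
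\eqref{eq:twosided} holds, and in it a ray to which Lemma \ref{lem:watson}
applies. By the Puiseux expansions of the roots, there are two cases on this
ray.

If $E$ is bounded below by a positive constant, then \eqref{eq:twosided} gives
$\max_{b<p}|F^{(b)}|\ge C^{-1}r^{-M}$. This contradicts \eqref{eq:small}.

Otherwise $\log E\sim-\alpha r^\sigma$ with $\alpha,\sigma>0$. The upper bound
in \eqref{eq:twosided} shows that $F=O(e^{-\alpha r^\sigma/2})$ on the ray. By
Lemma \ref{lem:watson} and Cauchy's inequality, $F$ and its derivatives are then
$O(e^{-2\alpha r^\sigma})$. This contradicts the lower bound in
\eqref{eq:twosided}.

Therefore $S=T$. Since $T$ is holomorphic and real on $\R\smallsetminus\{0\}$,
Stieltjes inversion shows that $\mu$ is supported at the origin. This proves the
theorem for $k=1$, with $c$ chosen such that $2M\le(\ell d^n)^c$.

For general $k$, the image of $\mu$ under any linear form on $\R^k$ is again a
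sum of $\ell$ measures of type $(n,d)$, and its moments vanish in the same range
of orders. It is therefore equal to $\mu(\R^k)\delta_0$. So the Fourier
transform of $\mu$ is constant, and $\mu=\mu(\R^k)\delta_0$. \qed

\subsection{Deciding equality in law}

\begin{corollary}\label{cor:pspace}
Let $P$ and $Q$ be polynomial maps with integer coefficients, given as lists of
monomials with exponents written in unary. One can decide in polynomial space
whether $P(X)$ and $Q(X)$ have the same law, and whether they are independent.
\end{corollary}

\pf Independence means that $(P(X),Q(X))$ and $(P(X),Q(X'))$ have the same law,
where $X'$ is an independent copy of $X$. So it suffices to treat the first
question. By \eqref{eq:sharp}, or directly by Theorem \ref{thm:main}, we have to
test whether the integers $\E f(X)$ vanish for $f=P^\alpha-Q^\alpha$ and
$|\alpha|\le N=d^{2cn}$, where $d\ge2$ bounds the degrees.

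These integers have at most exponentially many digits. If one of them is
non-zero, it therefore stays non-zero modulo some prime $p>dN+1$ with
polynomially many digits. Orthogonality of the characters of
$\mathbb F_p^\times$ gives
$$
\E f(X)\equiv\sum_{x\in(\mathbb F_p^\times)^n}f(x)\prod_{i=1}^n\chi(x_i)
\pmod p,\qquad\chi(t)=-\sum_{j=0}^{p-2}\E[X_1^j]\,t^{-j}.
$$
This sum can be evaluated in polynomial space, and we run through all $\alpha$
and $p$ in turn. \qed

\end{document}
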